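\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{{\bf A short proof of de Th\'elin's inequalities for the Lyapunov
exponents of meromorphic maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Th\'elin's inequalities relate the entropy and the Lyapunov exponents of an
ergodic measure to the dynamical degrees of a meromorphic map. We prove them by
applying the submean value inequality to one Jacobian determinant. The proof
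needs neither graph transforms nor the theory of currents.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Les in\'egalit\'es de de Th\'elin relient l'entropie et les exposants de
Lyapounov d'une mesure ergodique aux degr\'es dynamiques d'une application
m\'eromorphe. On les obtient ici en appliquant l'in\'egalit\'e de la
sous-moyenne \`a un seul jacobien, sans transform\'ee de graphe ni courants.
\end{abstract}
\selectlanguage{english}

Keywords: Lyapunov exponents, metric entropy, dynamical degrees.

Classification: 32H50, 37F80, 37A35.

\section*{{\bf Introduction}}

Throughout this text, $f$ is a dominant meromorphic self-map of a compact
K\"ahler manifold $(X,\omega)$ of dimension $k$, and $d_0,\dots,d_k$ are its
dynamical degrees (see Section \ref{background}). We write $\Acal$ for the union
of its indeterminacy set $I_f$ and its critical set. For a real number $\chi$ we
put $\chi^+=\max(\chi,0)$ and $\chi^-=\min(\chi,0)$.

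Our aim is a short proof of the following result, the main theorem of
\cite{dT1}.

\begin{theorem}[de Th\'elin]\label{main}
Let $\mu$ be an ergodic invariant probability measure with
$\log d(\cdot,\Acal)\in L^1(\mu)$, and let $h(\mu)$ be its entropy. Its Lyapunov
exponents $\chi_1\geq\dots\geq\chi_k$ exist and are finite. Given
$1\leq s\leq k$, let $s-l$ and $s+l'$ be the smallest and the largest index $i$
such that $\chi_i=\chi_s$. Then
$$h(\mu)\leq\max_{0\leq q\leq s-l-1}\log d_q+2\chi_{s-l}^++\dots+2\chi_k^+,$$
$$h(\mu)\leq\max_{s+l'\leq q\leq k}\log d_q-2\chi_1^--\dots-2\chi_{s+l'}^-.$$
\end{theorem}

Both formulas will come from one inequality, which involves a single degree at a
time.

\begin{theorem}\label{single}
For $\mu$ as above and for every $0\leq q\leq k$,
$$h(\mu)\leq\log d_q-2\sum_{i\leq q}\chi_i^-+2\sum_{i>q}\chi_i^+.$$
\end{theorem}

Theorem \ref{single} can in turn be recovered from Theorem \ref{main} and the
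concavity of $q\mapsto\log d_q$, so our contribution lies in the proof. The case
$q=0$ is Ruelle's inequality \cite{Ru} for meromorphic maps. The main
application in \cite{dT1} also follows at once:

\begin{corollary}[de Th\'elin]\label{hyperbolic}
Let $\mu$ be as above and let $1\leq s\leq k$. If $h(\mu)>\log d_q$ for all
$q\neq s$, then $\mu$ is hyperbolic. More precisely,
$$\chi_s\geq\frac12\,(h(\mu)-\log d_{s-1})>0,\quad\mbox{and if $s<k$,}\quad
\chi_{s+1}\leq\frac12\,(\log d_{s+1}-h(\mu))<0.$$
\end{corollary}

For $s=k$ and $h(\mu)=\log d_k$, these are the bounds of J.-Y. Briend and
J. Duval for endomorphisms of $\Pp^k$ (see \cite{BD}) and of V. Guedj for maps
of large topological degree (see \cite{Gu}). The case $s<k$ is used, for
instance, by M. Luo and Q. Zhou in their work on the uniqueness of measures of
maximal entropy (see \cite{LZ}).

The proof in \cite{dT1} builds on ideas of S. E. Newhouse and J. Buzzi (see
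\cite{Ne} and the survey \cite{Bu}). It works in Pesin charts over the natural
extension, where approximate stable manifolds are produced by graph transforms.
Their volume is bounded from below by foliating them and using the coarea
formula. It is bounded from above by slicing, by Lelong's theorem, and by
estimates on the mixed products
$(f^{n_1})^*\omega\wedge\dots\wedge(f^{n_q})^*\omega$, which rest on the
regularization of currents of T.-C. Dinh and N. Sibony (see \cite{DS}). The
construction is then repeated with unstable manifolds for the second formula.
The later versions that we know of keep this scheme. C. Dupont used it for
endomorphisms of $\Pp^k$, with no hypothesis on the critical set (see \cite{Du},
and also \cite{BH}). We do not pursue that extension here.

The proof below uses none of these tools. We fix one typical point $x$ and
estimate the mass that $(f^n)^*\omega^q\wedge\omega^{k-q}$ gives to the set of
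points having the same itinerary as $x$ up to time $n$. One application of the
contraction principle maps a $k$-dimensional polydisc holomorphically into this
set. The submean value inequality then bounds the mass from below by a
determinant at the centre, and this determinant is that of a diagonal matrix.
Since the total mass grows like $d_q^n$ by definition, the
Shannon--McMillan--Breiman theorem ends the proof.

Several ideas are borrowed. Bounding the entropy by integrating exterior powers
of $Df^n$ over dynamical balls goes back to F. Przytycki \cite{Pr}, whose method
is the closest to ours. Inequalities mixing volume growth and exponents for real
diffeomorphisms are found in \cite{Sa} and \cite{Za}. Sets comparable to our
polydiscs are built by graph transforms in \cite{dT2}, following Newhouse. The
change of frame in Section \ref{ergodic} is the classical reduction of a
Lyapunov regular system to a constant diagonal one (see \cite{Ad}), and the
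radii in Lemma \ref{partition} are chosen in the spirit of \cite{LS}. The fixed
point equation of Section \ref{bvp} is that of Lyapunov and Perron, in the
finite time form associated with L. P. Shilnikov \cite{Sh}. Finally, R. Ma\~n\'e
compared an invariant measure with a reference measure along itineraries in
\cite{Ma}.

The text is arranged as follows. Section \ref{background} collects what we need
about meromorphic maps, and Section \ref{deduction} derives Theorem \ref{main}
and Corollary \ref{hyperbolic} from Theorem \ref{single}. In Section
\ref{ergodic} we choose charts along a typical orbit, and in Section \ref{bvp}
we parametrize the nearby orbits. Theorem \ref{single} is proved in Section
\ref{proof}. The last section removes the K\"ahler assumption.

\section{{\bf Background on meromorphic maps}}\label{background}

For $0\leq q\leq k$, the dynamical degree of order $q$ is
$$d_q=\lim_{n\to\infty}\delta_q(f^n)^{1/n},\qquad\mbox{where}\quad
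\delta_q(f^n)=\int_{X\setminus I_{f^n}}(f^n)^*\omega^q\wedge\omega^{k-q}.$$
The limit exists by \cite{DS}, but a lower limit would serve us equally well.

The distance from a point to a set is always truncated at $1$, and it equals $1$
if the set is empty. This does not affect the hypothesis on $\mu$. The next
estimate is standard (compare Lemma 2.1 of \cite{DD} and Section 3 of
\cite{dT1}).

\begin{lemma}\label{derivative}
There are constants $K,p\geq1$ such that, for all $x\notin\Acal$,
$$\|Df(x)^{\pm1}\|\leq K\,d(x,\Acal)^{-p}.$$
\end{lemma}

\begin{proof}
A desingularization of the graph of $f$ gives a compact complex manifold $Y$ and
holomorphic maps $\pi_1,\pi_2:Y\to X$ such that, above $X\setminus I_f$, the map
$\pi_1$ is biholomorphic and $\pi_2=f\circ\pi_1$. Fix a Hermitian metric on $Y$.
For $i=1,2$, the zero set $Z_i$ of $\det D\pi_i$ satisfies
$\pi_1(Z_i)\subset\Acal$. By \L ojasiewicz's inequality (\cite{Lo}, IV.7), the
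modulus of a holomorphic function is locally at least a constant times a power
of the distance to its zero set. As $Y$ is compact and $\pi_1$ is Lipschitz,
there are $c,c'>0$ and $p\geq1$ with
$$|\det D\pi_i(y)|\geq c\,d(y,Z_i)^p\geq c'\,d(\pi_1(y),\Acal)^p.$$
The $D\pi_i$ are bounded, so by Cramer's rule $\|D\pi_i(y)^{-1}\|$ is at most a
constant times $d(\pi_1(y),\Acal)^{-p}$. It remains to write
$Df(\pi_1(y))=D\pi_2(y)\,D\pi_1(y)^{-1}$.
\end{proof}

We equip $\Cc^k$ with the norm $|z|=\max_i|z^i|$, and matrices with the
corresponding operator norm. We denote by $\Delta(r)$ the polydisc $\{|z|<r\}$
and by $\beta=\frac{\sqrt{-1}}{2}\sum dz^i\wedge d\bar z^i$ the Euclidean
K\"ahler form. By translating and rescaling the charts of a finite atlas, and
increasing $K$, we get for each $y\in X$ a holomorphic chart
$\tau_y:\Delta(1)\to X$ with $\tau_y(0)=y$, which is $K$-bi-Lipschitz and whose
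image contains the ball $B(y,1/K)$.

\section{{\bf Proof of Theorem \ref{main} and Corollary
\ref{hyperbolic}}}\label{deduction}

We assume Theorem \ref{single} for the moment. The existence of the exponents is
checked at the start of the next section. Let $u$ be the number of strictly
positive exponents, so that $\chi_i^-=0$ for $i\leq u$ and $\chi_i^+=0$ for
$i>u$.

For $q=\min(u,s-l-1)$, Theorem \ref{single} reads
$$h(\mu)\leq\log d_q+2\sum_{i>q}\chi_i^+=\log d_q+2\sum_{i\geq s-l}\chi_i^+,$$
and for $q=\max(u,s+l')$ it reads
$$h(\mu)\leq\log d_q-2\sum_{i\leq q}\chi_i^-=\log d_q-2\sum_{i\leq s+l'}\chi_i^-.$$
These give the two formulas of Theorem \ref{main}.

For $q=u$ we get $h(\mu)\leq\log d_u$. Under the hypothesis of Corollary
\ref{hyperbolic}, this forces $u=s$. The choices $q=s-1$ and (if $s<k$) $q=s+1$
then give $h(\mu)\leq\log d_{s-1}+2\chi_s$ and
$h(\mu)\leq\log d_{s+1}-2\chi_{s+1}$, which is the corollary.

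\section{{\bf Oseledets' theorem and applications}}\label{ergodic}

From now on $\mu$ is as in Theorem \ref{main}. Since $\mu(\Acal)=0$, the forward
orbit $x_j=f^j(x)$ of almost every point $x$ is well defined and avoids $\Acal$.
By Lemma \ref{derivative}, the functions $\log^+\|(Df)^{\pm1}\|$ are
$\mu$-integrable. This is the hypothesis of the one-sided multiplicative ergodic
theorem (\cite{Ar}, Theorem 3.4.1), which does not require $f$ to be invertible.
We use it in the following form.

\begin{theorem*}[Oseledets]
There are real numbers $\chi_1\geq\dots\geq\chi_k$, the Lyapunov exponents of
$\mu$, such that for $\mu$-almost every $x$ the complex vector space $T_xX$ has
a basis $v_1,\dots,v_k$ with
$$\lim_{j\to\infty}\frac1j\log\|Df^j(x)v_i\|=\chi_i,\qquad
\lim_{j\to\infty}\frac1j\log|\det Df^j(x)|=\chi_1+\dots+\chi_k.$$
\end{theorem*}

We put $\Lambda=\mathrm{diag}(e^{\chi_1},\dots,e^{\chi_k})$.

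If $\Pcal$ is a finite Borel partition of $X$, we write $\Pcal(x)$ for the atom
containing $x$ and $h(\mu,\Pcal)$ for the entropy of $f$ relative to $\Pcal$. We
call $\Pcal$ \emph{admissible} if $x\mapsto\log d(x,X\setminus\Pcal(x))$ is
$\mu$-integrable.

\begin{lemma}\label{partition}
The entropy $h(\mu)$ is the supremum of $h(\mu,\Pcal)$ over admissible
partitions.
\end{lemma}

\begin{proof}
Let $a\in X$. The integral $\int_0^1\big|\log|d(x,a)-t|\big|\,dt$ is bounded
independently of $x$. By Fubini's theorem, $\log|d(\cdot,a)-t|\in L^1(\mu)$ for
almost every $t\in(0,1)$. The topology of $X$ therefore has a countable base of
balls $B(a_m,t_m)$, $m\geq1$, with this property. Let $\Qcal_m$ be the partition
generated by the first $m$ of them. It is admissible, because $\Qcal_m(x)$
contains the ball of centre $x$ and radius $\min_{i\leq m}|d(x,a_i)-t_i|$. The
$\Qcal_m$ increase and generate the Borel $\sigma$-algebra, so
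$h(\mu,\Qcal_m)\to h(\mu)$ (\cite{Wa}, Theorem 4.22).
\end{proof}

Along a typical orbit, $f$ is close to the constant matrix $\Lambda$ at a
subexponential scale:

\begin{proposition}\label{charts}
Let $\Pcal$ be admissible. For $\mu$-almost every $x$, there are holomorphic
charts $\psi_j$, $j\geq0$, with $\psi_j(0)=x_j$, and radii $r_n>0$ with
$\frac1n\log r_n\to0$, such that the following holds for every $n\geq1$.

1) For $0\leq j\leq n$, the chart $\psi_j$ is defined on $\Delta(r_n)$, sends it
into $\Pcal(x_j)\setminus\Acal$, and satisfies $\psi_j^*\omega\geq r_n\beta$
there.

2) For $0\leq j<n$, the map $g_j=\psi_{j+1}^{-1}\circ f\circ\psi_j$ is defined
and holomorphic on $\Delta(r_n)$, and
$$g_j(0)=0,\qquad Dg_j(0)=\Lambda,\qquad
\|Dg_j-\Lambda\|\leq\frac1{2n}\ \mbox{ on }\Delta(r_n).$$
\end{proposition}

\begin{proof}
Let $\rho(x)\leq1$ be the distance from $x$ to
$\Acal\cup(X\setminus\Pcal(x))$. As $\log\rho\in L^1(\mu)$, Birkhoff's theorem
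gives $\frac1j\log\rho(x_j)\to0$ for almost every $x$. Take such a point $x$ at
which Oseledets' theorem also holds.

Let $C_j$ be the matrix whose $i$-th column is
$e^{-j\chi_i}\,D\tau_{x_j}(0)^{-1}Df^j(x)v_i$, and put
$\psi_j=\tau_{x_j}\circ C_j$. Then $D\psi_j(0)$ sends the $i$-th vector of the
standard basis to $e^{-j\chi_i}Df^j(x)v_i$. Hence $g_j(0)=0$ and
$Dg_j(0)=\Lambda$. By Oseledets' theorem, $|\det C_j|$ and the norms of the
columns of $C_j$ are $e^{o(j)}$. By Cramer's rule,
$\|C_j^{\pm1}\|\leq e^{o(j)}$. Consequently the numbers
$$M_n=\max_{0\leq j\leq n}\ \max\left\{2kn,\ \|C_j\|,\ \|C_j^{-1}\|,\
K\big(2/\rho(x_j)\big)^p\right\}$$
satisfy $\frac1n\log M_n\to0$. We show that $r_n=M_n^{-14}$ works.

Write $M=M_n$ and let $j\leq n$. Note that $M\geq K$ and $1/M\leq\rho(x_j)/2$.
The domain $C_j^{-1}\Delta(1)$ of $\psi_j$ lies between $\Delta(1/M)$ and
$\Delta(M)$. The chart $\psi_j$ is $M^2$-bi-Lipschitz, so
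$\psi_j^*\omega\geq k^{-1}M^{-4}\beta\geq r_n\beta$. The ball $B(x_j,1/M)$ is
contained in the image of $\psi_j$ and in $\Pcal(x_j)\setminus\Acal$. It contains
$\psi_j(\Delta(r_n))$, which proves 1).

On this ball $\|Df\|\leq M$ by Lemma \ref{derivative}. So for $j<n$ the map
$g_j$ is the well defined composition
$$\Delta(M^{-4})\xrightarrow{\ \psi_j\ }B(x_j,M^{-2})\xrightarrow{\ f\ }
B(x_{j+1},M^{-1})\xrightarrow{\ \psi_{j+1}^{-1}\ }\Delta(M).$$
Cauchy's estimates give $\|D^2g_j\|\leq M(4M^4)^2\leq M^{13}$ on
$\Delta(M^{-4}/2)$. Therefore $\|Dg_j-\Lambda\|\leq M^{13}r_n=1/M\leq1/(2n)$ on
$\Delta(r_n)$.
\end{proof}

\section{{\bf A boundary value problem for orbits}}\label{bvp}

This section takes place in $\Cc^k$. We parametrize orbits of length $n$ by
prescribing the expanding coordinates at time $n$ and the other coordinates at
time $0$.

\begin{proposition}\label{orbits}
Let $g_0,\dots,g_{n-1}:\Delta(r)\to\Cc^k$ be holomorphic maps with $g_j(0)=0$,
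$Dg_j(0)=\Lambda$ and $\|Dg_j-\Lambda\|\leq1/(2n)$. Then there are holomorphic
maps $z_0,\dots,z_n:\Delta(r/2)\to\Delta(r)$ such that $z_{j+1}=g_j\circ z_j$
for $j<n$, the map $z_0$ is injective, and
$$Dz_j(0)=\mathrm{diag}\big(e^{j\chi_i-n\chi_i^+}\big)_{1\leq i\leq k}\qquad
\mbox{for }0\leq j\leq n.$$
\end{proposition}

\begin{proof}
Put $R_j=g_j-\Lambda$, and give $(\Cc^k)^{n+1}$ the maximum norm. For
$w\in\Cc^k$ and $z=(z_0,\dots,z_n)\in\Delta(r)^{n+1}$, define $Lw$ and $S(z)$ in
$(\Cc^k)^{n+1}$ by
$$(Lw)_j^i=e^{j\chi_i-n\chi_i^+}w^i,\qquad
S(z)_j^i=\begin{cases}
\displaystyle\phantom{-}\sum_{0\leq m<j}e^{(j-1-m)\chi_i}R_m^i(z_m)
&\mbox{if }\chi_i\leq0,\\[4mm]
\displaystyle-\sum_{j\leq m<n}e^{(j-1-m)\chi_i}R_m^i(z_m)
&\mbox{if }\chi_i>0.
\end{cases}$$
Every exponential here is at most $1$, each sum has at most $n$ terms, and each
$R_m$ is $\frac1{2n}$-Lipschitz. So $\|L\|\leq1$ and $S$ is $\frac12$-Lipschitz.
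Moreover $S(0)=0$ and $DS(0)=0$.

For $|w|<r/2$, the map $z\mapsto Lw+S(z)$ is thus a $\frac12$-contraction of the
closed ball $\{|z|\leq2|w|\}\subset\Delta(r)^{n+1}$ into itself. The iterates of
$0$ are holomorphic in $w$ and converge uniformly on $\Delta(r/2)$. Their limit
$z(w)=(z_0(w),\dots,z_n(w))$ is holomorphic, vanishes at $0$, and satisfies
$$z(w)=Lw+S(z(w)).$$
Differentiating at $0$ gives $Dz(0)=L$, which is the announced formula.

By the definitions, $(Lw)_{j+1}=\Lambda(Lw)_j$ and
$S(z)_{j+1}=\Lambda S(z)_j+R_j(z_j)$. Adding these identities at the fixed point
gives $z_{j+1}(w)=g_j(z_j(w))$.

Finally, the first sum defining $S$ is empty for $j=0$ and the second is empty
for $j=n$. Hence $w^i=z_0^i(w)$ if $\chi_i\leq0$, and $w^i=z_n^i(w)$ if
$\chi_i>0$. Since $z_0(w)$ determines $z_n(w)$, it determines $w$.
\end{proof}

\section{{\bf Proof of Theorem \ref{single}}}\label{proof}

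Fix $0\leq q\leq k$ and an admissible partition $\Pcal$, and put
$$\kappa=\sum_{i>q}\chi_i^+-\sum_{i\leq q}\chi_i^-.$$
By Lemma \ref{partition}, it suffices to show that
$h(\mu,\Pcal)\leq\log d_q+2\kappa$.

Given atoms $P_0,\dots,P_{n-1}$ of $\Pcal$, the corresponding
\emph{$n$-cylinder} is the set of points $y$ such that
$f^j(y)\in P_j\setminus\Acal$ for $0\leq j<n$. The $n$-cylinders are disjoint
Borel subsets of $X\setminus I_{f^n}$, and they cover $\mu$-almost all of $X$.
Let $\Pcal_n(x)$ be the one containing $x$. The Shannon--McMillan--Breiman
theorem states that
\begin{equation}\label{smb}
\lim_{n\to\infty}-\frac1n\log\mu(\Pcal_n(x))=h(\mu,\Pcal)\qquad
\mbox{for $\mu$-almost every }x.
\end{equation}

Let $\sigma_n$ be the positive measure $(f^n)^*\omega^q\wedge\omega^{k-q}$ on
$X\setminus I_{f^n}$. Its total mass is $\delta_q(f^n)$. We will bound
$\sigma_n(\Pcal_n(x))$ from below in terms of the exponents, and then from above
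in terms of $\mu(\Pcal_n(x))$.

\subsection{{\bf Lower bound for the mass of a cylinder}}

Let $x$ satisfy the conclusion of Proposition \ref{charts} and let $n\geq1$.
Apply Proposition \ref{orbits} to the maps $g_j$ with $r=r_n$, and put
$\Delta=\Delta(r_n/2)$. The map $\phi=\psi_0\circ z_0:\Delta\to X$ is holomorphic
and injective, and $f^j\circ\phi=\psi_j\circ z_j$ for $0\leq j\leq n$. By point
1) of Proposition \ref{charts}, we have $\phi(\Delta)\subset\Pcal_n(x)$ and
$$\sigma_n(\Pcal_n(x))\geq
\int_\Delta(z_n^*\psi_n^*\omega)^q\wedge(z_0^*\psi_0^*\omega)^{k-q}
\geq r_n^k\int_\Delta(z_n^*\beta)^q\wedge(z_0^*\beta)^{k-q}.$$
The second inequality holds because a wedge product of semipositive
$(1,1)$-forms is nondecreasing in each factor. If $\lambda$ denotes Lebesgue
measure, expanding $\beta$ gives
$$(z_n^*\beta)^q\wedge(z_0^*\beta)^{k-q}=\sum_{1\leq i_1,\dots,i_k\leq k}
\big|\det D(z_n^{i_1},\dots,z_n^{i_q},z_0^{i_{q+1}},\dots,z_0^{i_k})\big|^2\,
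d\lambda\ \geq\ |J|^2\,d\lambda,$$
where $J=\det D(z_n^1,\dots,z_n^q,z_0^{q+1},\dots,z_0^k)$. The function $J$ is
holomorphic on $\Delta$, and Proposition \ref{orbits} gives its value at the
centre:
$$J(0)=\prod_{i\leq q}e^{n\chi_i-n\chi_i^+}\prod_{i>q}e^{-n\chi_i^+}
=e^{-n\kappa}.$$
By the submean value inequality,
$\int_\Delta|J|^2\,d\lambda\geq\lambda(\Delta)|J(0)|^2$. As
$\lambda(\Delta)=(\pi r_n^2/4)^k$, we obtain
\begin{equation}\label{lower}
\sigma_n(\Pcal_n(x))\geq\left(\frac{\pi r_n^3}{4}\right)^ke^{-2n\kappa}.
\end{equation}

\subsection{{\bf Upper bound for the mass of a cylinder}}

Let $E_n$ be the union of the $n$-cylinders $Q$ for which
$\sigma_n(Q)>n^2\delta_q(f^n)\,\mu(Q)$. Summing over these disjoint sets gives
$\mu(E_n)\leq n^{-2}$. By the Borel--Cantelli lemma, for $\mu$-almost every $x$
and all large enough $n$,
\begin{equation}\label{upper}
\sigma_n(\Pcal_n(x))\leq n^2\,\delta_q(f^n)\,\mu(\Pcal_n(x)).
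\end{equation}

Now choose one point $x$ at which \eqref{smb}, \eqref{lower} and \eqref{upper}
all hold. For large $n$,
\begin{equation}\label{final}
-\frac1n\log\mu(\Pcal_n(x))\leq\frac1n\log\delta_q(f^n)+2\kappa
+\frac{2\log n}{n}-\frac kn\log\frac{\pi r_n^3}{4}.
\end{equation}
The last two terms tend to $0$. In the limit we get
$h(\mu,\Pcal)\leq\log d_q+2\kappa$. This proves Theorem \ref{single}, and with it
Theorem \ref{main}. \qed

\section{{\bf The case of non-K\"ahler manifolds}}

The condition $d\omega=0$ was used only for the existence of the limit defining
$d_q$. Let $X$ be any compact connected complex manifold with a Hermitian form
$\omega$, and let $f$ be a dominant meromorphic self-map of $X$. Each
$\delta_q(f^n)$ is still finite, being the integral of a smooth form on a
desingularization of the graph of $f^n$. Taking the lower limit in \eqref{final}
shows that Theorem \ref{single}, hence also Theorem \ref{main} and Corollary
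\ref{hyperbolic}, hold on $X$ with $d_q$ replaced by
$\liminf_{n\to\infty}\delta_q(f^n)^{1/n}$.

\end{document}
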